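\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\qed}{\hfill$\square$\par\medskip}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\def\Proof{\noindent{\bf Proof.}\quad}

\begin{document}
\title{Short proofs for shrinkage prediction\\ with changeable covariances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the two domination theorems of Kobayashi and Komaki for Normal
prediction under Kullback--Leibler risk.

The first concerns priors that do not involve the future covariance, with
the risk averaged over rotation invariant covariances. Its proof has a gap,
and we show that the property of the covariances used there does not imply
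the conclusion. We prove the theorem in two cases: for all its priors under
an eigenvalue condition, and for shifted Stein priors with no such
condition. We do not prove it in full generality.

The second concerns priors that may involve the future covariance. We prove
it at full strength from one conditional expectation, with no
differentiation, diagonalization or moment condition.

Both parts carry over to linear regression and give minimaxity.
\end{abstract}

\section{Introduction}

Let $y\sim N_d(\mu,\Sigma)$ be observed, and let an independent vector
$\tilde y\sim N_k(H\mu,\tilde\Sigma)$ be the target of prediction. Only $\mu$
is unknown, and $\Sigma$ and $\tilde\Sigma$ are positive definite. The choice
$H=I$ gives the problem with changeable covariances. A general $H$ also
covers regression with few future samples.

A prior density $\pi$ gives the predictive density and the risk
$$
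p_\pi(\tilde y|y)=\frac{\int p(\tilde y|\mu)p(y|\mu)\pi(\mu)\,\diff\mu}
{\int p(y|\mu)\pi(\mu)\,\diff\mu},\qquad
R(\pi,\mu)=E\log\frac{p(\tilde y|\mu)}{p_\pi(\tilde y|y)} .
$$
We write $p_{\rm I}$ for the predictive density of the uniform prior
$\pi_{\rm I}=1$. Priors are nonnegative and not almost everywhere zero.

For proportional covariances, $p_{\rm I}$ is minimax \citep{LB,GLX}.
\citet{K01} improved on it with the Stein prior $\|\mu\|^{-(d-2)}$, and
\citet{GLX} did so with general superharmonic priors. \citet{KK} and
\citet{GX} treated non-proportional covariances. Put
$$
J=H^\top\tilde\Sigma^{-1}H,\qquad \Sigma_w=(\Sigma^{-1}+J)^{-1},\qquad
\pi_\Sigma(\mu)=\pi(\Sigma^{-1/2}\mu).
$$
The two main statements of \citet{KK} are the following. All our references
are to the arXiv version of that paper.
\begin{itemize}
\item[(A)] (Their Theorem 2.5; Theorem 4.1 for regression.) Let $d\ge3$, let
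$\Sigma$ and $J$ be independent and rotation invariant, and let $\pi$ be a
non-constant, rotation invariant superharmonic prior. Then $\pi_\Sigma$
dominates $\pi_{\rm I}$ in the risk averaged over $\Sigma$ and $J$.
\item[(B)] (Their Proposition 3.1 and Theorem 3.2; Theorem 4.2 for
regression.) Fix $\Sigma$ and $J$, and let $A^*$ be a certain matrix with
$A^*A^{*\top}=\Sigma-\Sigma_w$. If $\pi(A^*\,\cdot)$ is superharmonic and
non-constant, then $\pi$ dominates $\pi_{\rm I}$.
\end{itemize}

Their proof of (B) diagonalizes the two covariances, differentiates along a
path between them, and uses the heat equation and integration by parts.
For proportional covariances, \citet{MO} replaced the heat equation by
Stein's identity. The closest argument to ours is that of
\citet[Section 3.3]{LK} for Gamma models. They combine an independent
increment with conditional Jensen's inequality, and they remark that Normal
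location models have the same structure. That mechanism is theirs. Their
criterion assumes a bounded weight and two logarithmic moment conditions, and
obtains strict domination from a strict inequality at every point. We bound
the likelihood ratio before taking any logarithm, which removes these three
requirements. The resulting proof of (B), in Section \ref{sec:dep}, needs
only Lemma \ref{lem:basic}.

For (A) our result falls short of the full statement. The proof in \citet{KK}
is invalid, and we know of no other. Section \ref{sec:indep} proves two cases
of (A) and explains the gap. For the remaining cases we have neither a proof
nor a counterexample.

\section{Priors that do not involve the future covariance}
\label{sec:indep}

We begin with notation and a lemma used throughout. Let $Z\sim N_d(0,I)$, and
put
$$
P_Cf(x)=Ef(x+C^{1/2}Z),\qquad P_t=P_{tI},\qquad
\phi_\pi(\mu,C)=(P_C\log P_C\pi)(\mu).
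$$
Then $P_BP_C=P_{B+C}$, and $P_\Sigma\pi$ is the marginal density of $y$.

We use standard facts on superharmonic functions \citep{Helms}. Their
spherical means are at most the central value and are nonincreasing in the
radius, and two of them that agree almost everywhere are equal. In
particular, a rotation invariant one is radially nonincreasing. Averaging
over the radius gives
\begin{equation}\label{eq:mean}
P_tf\le f\qquad(t\ge0)
\end{equation}
for superharmonic $f$ that is nonnegative or of at most quadratic growth.

If $\pi$ is a superharmonic prior and $C\succ0$, then $P_C\pi$ is finite
everywhere. Indeed, choose $x_0$ with $\pi(x_0)<\infty$ and
$t>\lambda_{\max}(C)$. The density of $N_d(x,C)$ is at most a constant times
that of $N_d(x_0,tI)$, and (\ref{eq:mean}) applies.

\begin{lemma}\label{lem:basic}
Let $w=\Sigma_w(\Sigma^{-1}y+H^\top\tilde\Sigma^{-1}\tilde y)$.
\begin{itemize}
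\item[(i)] The vectors $w\sim N_d(\mu,\Sigma_w)$ and
$y-w\sim N_d(0,\Sigma-\Sigma_w)$ are independent.
\item[(ii)] If $P_\Sigma\pi$ is finite everywhere, then
$p_\pi(\tilde y|y)/p_{\rm I}(\tilde y|y)=P_{\Sigma_w}\pi(w)/P_\Sigma\pi(y)$.
\item[(iii)] The density $p_{\rm I}$ has constant risk
$\frac12\log|I+\Sigma J|$ and is minimax. It remains minimax when the risk is
averaged over a law of $(\Sigma,J)$.
\end{itemize}
\end{lemma}

\Proof
(i) Both $\operatorname{Cov}(w)$ and $\operatorname{Cov}(y,w)$ equal
$\Sigma_w$.

(ii) Completing the square in $\mu$ gives
$p(y|\mu)p(\tilde y|\mu)=c(y,\tilde y)N_d(w;\mu,\Sigma_w)$. Integration
against $\pi_{\rm I}$ shows that $c=p_{\rm I}$, and integration against $\pi$
gives the formula.

(iii) The same identity gives
$R(\pi_{\rm I},\mu)=\frac12\log(|\Sigma|/|\Sigma_w|)$. Under the prior
$N_d(0,nI)$, the Bayes risk is the difference of the posterior entropies
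before and after $\tilde y$ is seen, namely
$$
\tfrac12\log\bigl(|\Sigma^{-1}+J+I/n|\,/\,|\Sigma^{-1}+I/n|\bigr).
$$
This is a lower bound for every maximum risk, and it tends to
$R(\pi_{\rm I},\mu)$. For the averaged risk, use Fatou's lemma. \qed

Now let $(\Sigma,J)$ be random and write $\mathcal R$ for the averaged risk.
We assume $\mathcal R(\pi_{\rm I},\mu)<\infty$, since otherwise there is
nothing to compare, and we assume that $J\ne0$ with positive probability.
Call the pair \emph{jointly invariant} if $(Q\Sigma Q^\top,QJQ^\top)$ has the
same law for every orthogonal $Q$. The pair in (A) is jointly invariant.
Define
$$
V=\Sigma^{-1/2}\Sigma_w\Sigma^{-1/2}=(I+\Sigma^{1/2}J\Sigma^{1/2})^{-1},
\qquad D=I-V .
$$

Let $\pi$ be a rotation invariant superharmonic prior. By Lemma
\ref{lem:basic} and the change of variables $\theta=\Sigma^{-1/2}\mu$, the
gain $R(\pi_{\rm I},\mu)-R(\pi_\Sigma,\mu)$ equals
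$\phi_\pi(\theta,V)-\phi_\pi(\theta,I)$. Rotating $(\Sigma,J)$ has the same
effect on the gain as rotating $\mu$ in the opposite direction. Hence, for a
jointly invariant pair,
\begin{equation}\label{eq:gain}
\mathcal R(\pi_{\rm I},\mu)-\mathcal R(\pi_\Sigma,\mu)
=E\{\phi_\pi(\theta,V)-\phi_\pi(\theta,I)\},\qquad
\theta=\|\mu\|\Sigma^{-1/2}U,
\end{equation}
where $U$ is uniform on the unit sphere and independent of $(\Sigma,J)$.
The order of integration is immaterial because risks are nonnegative.

The next lemma says that, after averaging over $U$, inequality
(\ref{eq:mean}) extends to anisotropic noise.

\begin{lemma}\label{lem:sphere}
Let $\psi$ be rotation invariant and superharmonic, with
$|\psi(x)|\le K(1+\|x\|^2)$. For every $d\times d$ matrix $M$ and every $C$
with $0\preceq C\preceq I$,
$$
E\,P_C\psi(MU)\ge E\,P_1\psi(MU).
$$
\end{lemma}

\Proof
Let $\omega$ be a further independent uniform unit vector, and put
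$$
X=MU+C^{1/2}Z,\qquad X'=\|M^\top\omega\|\,U+\|C^{1/2}\omega\|\,Z .
$$
Given $\omega$, the variable $\omega^\top X$ has the same law as the first
coordinate of $X'$. So the rotation invariant vectors $\|X\|\omega$ and $X'$
have the same one-dimensional marginals. By the Cram\'er--Wold theorem they
have the same law, and therefore
$$
E\,P_C\psi(MU)=E\,P_{\omega^\top C\omega}\psi(\|M^\top\omega\|U).
$$
Since $\omega^\top C\omega\le1$, (\ref{eq:mean}) shows that the right side is
at least its value for $C=I$. \qed

\begin{theorem}\label{thm:allpriors}
Let $(\Sigma,J)$ be jointly invariant, and suppose that almost surely
\begin{equation}\label{eq:two}
\lambda_{\max}(D)\le2\lambda_{\min}(D).
\end{equation}
Then every rotation invariant superharmonic prior $\pi$ satisfies
$\mathcal R(\pi_\Sigma,\mu)\le\mathcal R(\pi_{\rm I},\mu)$ for all $\mu$. If
$\pi$ is not constant, the inequality is strict for all $\mu$.
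\end{theorem}

\Proof
Fix $(\Sigma,J)$, and put $v=\lambda_{\min}(V)$ and $\psi=\log P_v\pi$. The
function $\psi$ is continuous, rotation invariant and, by Jensen's
inequality, superharmonic. It is at most $\psi(0)$, and the Gaussian kernel
bounds it below by a quadratic. Condition (\ref{eq:two}) says exactly that
$2V-vI\preceq I$. Thus
$$
E\phi_\pi(\theta,V)\ \ge\ E\,P_{2V-vI}\psi(\theta)\ \ge\ E\,P_1\psi(\theta)
\ \ge\ E\phi_\pi(\theta,I).
$$
The first step is Jensen's inequality,
$\log P_{V-vI}(P_v\pi)\ge P_{V-vI}\psi$. The second is Lemma
\ref{lem:sphere}. The third is $P_v\pi\ge P_1\pi$. Now use (\ref{eq:gain}).

If $J\ne0$, then $v<1$. If also $\pi$ is not constant, radial monotonicity
gives $P_v\pi(0)>P_1\pi(0)$. By continuity the third step is then strict.
\qed

For $H=I$, condition (\ref{eq:two}) holds if $\tilde\Sigma\preceq\Sigma$. It
also holds if $\kappa\Sigma\preceq\tilde\Sigma\preceq2\kappa\Sigma$ for some
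$\kappa>0$. It fails when $J$ is singular and nonzero.

To treat every law allowed in (A), we restrict the prior instead. For
$0<\alpha\le(d-2)/2$ and $b\ge1$, consider the superharmonic prior
\begin{equation}\label{eq:prior}
\pi(x)=(b+\|x\|^2)^{-\alpha}.
\end{equation}
The following estimate is proved in the appendix.

\begin{lemma}\label{lem:expand}
There is a constant $K=K(d,\alpha)$ such that the prior (\ref{eq:prior})
satisfies
$$
\left|\phi_\pi(\theta,V)-\phi_\pi(\theta,I)
-2\alpha\Bigl\{\frac{\tr D}{s}-(\alpha+2)\frac{\theta^\top D\theta}{s^2}\Bigr\}
\right|\le\frac{K\tr D}{s^{3/2}}
$$
for all $b\ge1$, all $\theta$ and all $0\prec V\preceq I$. Here
$s=b+\|\theta\|^2$ and $D=I-V$.
\end{lemma}

We also need the law of $\theta$ in (\ref{eq:gain}) given $\Sigma$, for
$r=\|\mu\|>0$. Its direction $\omega$ is distributed as that of an
$N_d(0,\Sigma^{-1})$ vector. So, with $q=\omega^\top\Sigma\omega$,
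\begin{equation}\label{eq:polar}
\omega\text{ has density proportional to }q^{-d/2}\text{ on the sphere},
\qquad\|\theta\|^2=r^2/q .
\end{equation}

\begin{theorem}\label{thm:alllaws}
Let $d\ge3$ and $0<\alpha\le(d-2)/2$. There is a number $b_0=b_0(d,\alpha)$
with the following property. If $b\ge b_0$, and $\Sigma$ and $J$ are
independent and rotation invariant, then the prior (\ref{eq:prior}) satisfies
$\mathcal R(\pi_\Sigma,\mu)<\mathcal R(\pi_{\rm I},\mu)$ for all $\mu$.
\end{theorem}

\Proof
Condition on $\Sigma$ and on the eigenvalues of $J$, and choose coordinates
in which $\Sigma=\diag(\sigma_1,\dots,\sigma_d)$. The law of $J$ is invariant
under sign changes of the coordinates, so $ED=\diag(\delta_1,\dots,\delta_d)$.
Put $e_i=E(\theta_i^2/s^2)$. We claim that
\begin{equation}\label{eq:order}
\sigma_i>\sigma_j\quad\Longrightarrow\quad
\delta_i\ge\delta_j\ \text{ and }\ e_i\le e_j .
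\end{equation}

For the first inequality, let $h(x)=E\log|I+\diag(e^{x_1},\dots,e^{x_d})J|$.
The determinant equals $\sum_S|J_{SS}|\exp(\sum_{l\in S}x_l)$, where the
principal minors $|J_{SS}|$ are nonnegative. Hence $h$ is convex. It is also
symmetric in the coordinates. Monotonicity of $\nabla h$, applied to $x$ and
to $x$ with two coordinates exchanged, gives Schur's inequality
$(x_i-x_j)(\partial_ih-\partial_jh)\ge0$. At $x_l=\log\sigma_l$ we have
$\partial_ih=1-E\{(I+\Sigma J)^{-1}\}_{ii}=\delta_i$.

The second inequality is trivial if $\mu=0$. Otherwise (\ref{eq:polar}) gives
$e_i=\int\omega_i^2g(q)\,\diff\omega$, where
$g(q)\propto q^{1-d/2}(bq+r^2)^{-2}$ is decreasing. Exchanging $\omega_i$ and
$\omega_j$ changes $q$ into $q'=q-(\sigma_i-\sigma_j)(\omega_i^2-\omega_j^2)$.
Hence
$$
e_i-e_j=\tfrac12\int(\omega_i^2-\omega_j^2)\{g(q)-g(q')\}\,\diff\omega\le0 .
$$

If $\sigma_i=\sigma_j$, then $e_i=e_j$ by symmetry. So
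$\sum_{i,j}(\delta_i-\delta_j)(e_i-e_j)\le0$. Since $\theta$ and $D$ are
conditionally independent, this gives
$$
E\frac{\theta^\top D\theta}{s^2}=\sum_i\delta_ie_i
\le\frac1d\Bigl(\sum_i\delta_i\Bigr)\Bigl(\sum_ie_i\Bigr)
\le\frac{E\tr D}{d}\,E\frac1s .
$$
By Lemma \ref{lem:expand}, the conditional gain is at least
$$
(E\tr D)\Bigl(E\frac1s\Bigr)
\Bigl\{2\alpha\Bigl(1-\frac{\alpha+2}{d}\Bigr)-\frac K{\sqrt b}\Bigr\}.
$$
Since $\alpha+2<d$, the last factor is positive for large $b$. \qed

Lemma \ref{lem:basic} (iii) now gives the following.

\begin{corollary}\label{cor:minimax}
The predictive densities in Theorems \ref{thm:allpriors} and
\ref{thm:alllaws} are minimax under $\mathcal R$.
\end{corollary}

We turn to the gap in the proof of (A). That proof first shows that the
averaged functions are rotation invariant in $\mu$. It then replaces $\mu$ by
a vector $\mu^*$ of the same length that maximizes
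$\|\Sigma^{-1/2}\mu^*\|/\|\Sigma_w^{-1/2}\mu^*\|$. This vector depends on
$\Sigma$ and $\tilde\Sigma$, which are the variables of integration, so
rotation invariance does not justify the replacement.

The only property of the law of $(\Sigma,J)$ used in that argument is joint
invariance. The next result shows that this property is not enough, and that
the constant in (\ref{eq:two}) is sharp. \citet{HL} found a related failure of
the James--Stein estimator in out-of-sample prediction with a fixed design.

\begin{proposition}\label{prop:sharp}
Let $d\ge3$, $c>2$ and $\pi(x)=(1+\|x\|^2)^{-(d-2)/2}$. There is a jointly
invariant pair, with $J\succ0$ and $\lambda_{\max}(D)=c\lambda_{\min}(D)$,
such that $\mathcal R(\pi_\Sigma,\mu)>\mathcal R(\pi_{\rm I},\mu)$ for all
sufficiently large $\|\mu\|$.
\end{proposition}

\Proof
Take $\Sigma=\diag(\epsilon,\epsilon,1,\dots,1)$, and choose the diagonal
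matrix $J$ for which $D=(2c)^{-1}\diag(c,c,1,\dots,1)$. Apply one uniformly
distributed rotation to both $\Sigma$ and $J$. By (\ref{eq:gain}),
(\ref{eq:polar}) and Lemma \ref{lem:expand}, as $r=\|\mu\|\to\infty$, $r^2$
times the gain tends to a positive multiple of
$$
\int\Bigl\{\tr D-\frac{d+2}2\,\omega^\top D\omega\Bigr\}q^{1-d/2}\,\diff\omega .
$$
As $\epsilon\downarrow0$, the weight $q^{1-d/2}$ increases to
$(\omega_3^2+\dots+\omega_d^2)^{1-d/2}$. This limit is not integrable near the
circle $\omega_3=\dots=\omega_d=0$, and it is bounded outside each
neighborhood of that circle. So the normalized weight concentrates on the
circle. There the expression in braces equals $(d-2)(2-c)/(4c)<0$. The
integral is therefore negative for small $\epsilon$. \qed

For fixed $\mu$ the gain is continuous in $(\Sigma,J)$, so the failure
persists for a jointly invariant law with a density. The two matrices in this
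example are dependent, so it does not refute (A). It shows that a proof of
(A) has to use more than joint invariance, as (\ref{eq:order}) does.

\section{Priors that involve the future covariance}
\label{sec:dep}

Fix $\Sigma$ and $J$. Put $\Gamma=\Sigma-\Sigma_w$, and let $A$ be any
$d\times d$ matrix with $AA^\top=\Gamma$. The matrix of \citet{KK} is
$A^*=\Sigma_w^{1/2}Q^\top(\Lambda^{-1}-I)^{1/2}$, where
$\Sigma_w^{1/2}\Sigma^{-1}\Sigma_w^{1/2}=Q^\top\Lambda Q$ is a
diagonalization. Multiplying out gives $A^*A^{*\top}=\Gamma$.

\begin{theorem}\label{thm:dep}
Suppose that $P_\Sigma\pi$ is finite everywhere and that, for every $x$, the
function $u\mapsto\pi(x+Au)$ is superharmonic or identically infinite. Then,
for every $\mu$,
$$
E\,\frac{p_{\rm I}(\tilde y|y)}{p_\pi(\tilde y|y)}\le1
\qquad\text{and}\qquad R(\pi,\mu)\le R(\pi_{\rm I},\mu),
$$
and $p_\pi$ is minimax. The risk inequality is strict for every $\mu$, unless
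$\pi(\cdot+Au)=\pi$ almost everywhere for each $u$.
\end{theorem}

\Proof
Inequality (\ref{eq:mean}) in the variable $u$ gives $P_{2\Gamma}\pi\le\pi$.
By Lemma \ref{lem:basic} (i) and (ii), the ratio $L=p_{\rm I}/p_\pi$ satisfies
$$
E(L\,|\,w)=\frac{P_\Gamma P_\Sigma\pi(w)}{P_{\Sigma_w}\pi(w)}
=\frac{P_{\Sigma_w}P_{2\Gamma}\pi(w)}{P_{\Sigma_w}\pi(w)}\le1 .
$$
Hence $R(\pi,\mu)-R(\pi_{\rm I},\mu)=E\log L\le EL-1\le0$. Minimaxity follows
from Lemma \ref{lem:basic} (iii).

Equality of the risks forces $L=1$ almost surely, that is,
$P_\Sigma\pi(w+Au)=P_{\Sigma_w}\pi(w)$ for almost all $(w,u)$. The continuous
function $P_\Sigma\pi$ is then invariant under translation by every $Au$.
Gaussian convolution is injective, by uniqueness of Laplace transforms, so
$\pi$ has the same invariance almost everywhere. \qed

If $A$ is nonsingular, the hypotheses say only that $\pi(A\,\cdot)$ is
superharmonic. Finiteness is then automatic, by the remark following
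(\ref{eq:mean}), and the exceptional priors are the constants. This is
statement (B). It includes the rescaled Stein prior
$\|\Gamma^{-1/2}\mu\|^{-(d-2)}$. It also includes Proposition 3.1 of
\citet{KK}, which asserts $\phi_\pi(\mu,\Sigma_1)\ge\phi_\pi(\mu,\Sigma_2)$
for $\Sigma_1\preceq\Sigma_2$: take $\Sigma=\Sigma_2$ and
$J=\Sigma_1^{-1}-\Sigma_2^{-1}$.

If $A$ is singular, the hypothesis of (B) must be read as in Theorem
\ref{thm:dep}, with all translates $x$. For example, let $\Sigma=I$,
$J=\diag(1,\dots,1,0)$ and $\pi(\mu)=1+\mu_1^2\mu_d^2$. Then
$\pi(A\,\cdot)=1$ is superharmonic. But for $C=\diag(c_1,\dots,c_d)$,
$$
\phi_\pi(0,C)=E\log\{1+c_1c_d(1+Z_1^2)(1+Z_d^2)\}
$$
is strictly increasing in $c_1$, so $R(\pi,0)>R(\pi_{\rm I},0)$.

\section{Application to Normal linear regression}

Let $y\sim N_p(X^\top\beta,\sigma^2I)$ and
$\tilde y\sim N_{\tilde p}(\tilde X^\top\beta,\tilde\sigma^2I)$ be
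independent, with $XX^\top$ nonsingular and the variances given. The least
squares estimator is sufficient for $\beta$, and the posterior depends on $y$
only through it. So this is the model of Section 1, with
$$
\mu=\beta,\qquad\Sigma=\sigma^2(XX^\top)^{-1},\qquad H=\tilde X^\top,\qquad
J=\tilde\sigma^{-2}\tilde X\tilde X^\top .
$$
No rank condition on $\tilde X$ is needed. If the laws of $X$ and $\tilde X$
are invariant under left multiplication by orthogonal matrices, then $\Sigma$
and $J$ are rotation invariant. Theorems \ref{thm:allpriors},
\ref{thm:alllaws} and \ref{thm:dep} and Corollary \ref{cor:minimax} give the
following.

\begin{theorem}\label{thm:reg}
Let $d\ge3$.
\begin{itemize}
\item[(i)] Let $X$ and $\tilde X$ be independent and rotation invariant, with
$\tilde X$ not almost surely zero and $\mathcal R(\pi_{\rm I},\beta)<\infty$.
Let $\pi$ be either the prior (\ref{eq:prior}) with $b\ge b_0$ or, if
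(\ref{eq:two}) holds almost surely, any non-constant rotation invariant
superharmonic prior. Then $p_{\pi_\Sigma}$ dominates $p_{\rm I}$ and is
minimax under $\mathcal R$.
\item[(ii)] Fix $X$ and $\tilde X$, and let $\pi$ satisfy the hypotheses of
Theorem \ref{thm:dep}. Then $p_\pi$ is minimax, and it dominates $p_{\rm I}$
unless $\pi$ is almost everywhere invariant under translations in the range
of $A$.
\end{itemize}
\end{theorem}

\section{Conclusions and discussion}

Statement (B) and its regression form follow from the independence of $w$ and
$y-w$ together with the mean value inequality. The proof gives more than the
risk comparison. By Markov's inequality, the realized logarithmic loss of
$p_\pi$ exceeds that of $p_{\rm I}$ by $t$ or more with probability at most
$e^{-t}$, for every $\mu$.

Statement (A) is proved here only in part. Theorem \ref{thm:alllaws} does
secure its main consequence for regression. One prior, chosen without
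knowledge of the future design or its law, improves on the uniform prior for
all independent rotation invariant designs, even with a single future sample.
What we leave open is (A) for a general rotation invariant superharmonic
prior, including the Stein prior itself, when (\ref{eq:two}) fails.

\appendix
\section{Proof of Lemma \ref{lem:expand}}

For a positive smooth function $f$, put
$$
T[f]=\frac{\nabla^2f}{f}-\frac{\nabla f\,\nabla f^\top}{2f^2}.
$$
For the prior (\ref{eq:prior}), direct calculation gives
$$
T[\pi](\theta)=-2\alpha\{I/s-(\alpha+2)\theta\theta^\top/s^2\}.
$$
Let $C=V+tD$ for $0\le t\le1$, and let $m=P_C\pi$. As in \citet{GLX} and
\citet{GX}, apply $\partial_tP_Cf=\frac12P_C\tr(D\nabla^2f)$ to both
occurrences of $P_C$ in $\phi_\pi$. This gives
$$
\partial_t\phi_\pi(\theta,C)=E\tr\{D\,T[m](\theta+\xi)\},\qquad
\xi\sim N_d(0,C).
$$
The bounds below justify differentiation under the integral. Since
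$|\tr(DB)|\le\|B\|\tr D$ in the operator norm, it suffices to show
\begin{equation}\label{eq:T}
\|T[m](\theta+\xi)-T[\pi](\theta)\|\le\rho(\xi)s^{-3/2}.
\end{equation}
Here and below, $\rho(\xi)$ denotes a bound of the form $K(1+\|\xi\|)^N$,
with $K$ and $N$ depending only on $d$ and $\alpha$.

By scaling in $b$, we have $\|\nabla^k\pi(x)\|\le K(b+\|x\|^2)^{-\alpha-k/2}$
for $k\le3$. The function $(b+\|x\|^2)^{1/2}$ is $1$-Lipschitz and at least
$1$, so a shift by $\xi$ changes it by a factor of at most $1+\|\xi\|$ in
either direction. The mean value theorem therefore gives, for $k=0,1,2$,
$$
\|\nabla^k\pi(\theta+\xi)-\nabla^k\pi(\theta)\|
\le\rho(\xi)\,\pi(\theta)\,s^{-(k+1)/2},\qquad
\pi(\theta+\xi)\ge\pi(\theta)/\rho(\xi).
$$
Add an independent $N_d(0,C)$ vector to $\xi$ and average over it. Since
$C\preceq I$, the same bounds hold with $m(\theta+\xi)$ and its derivatives in
place of $\pi(\theta+\xi)$ and its derivatives. Consequently, for $k=1,2$,
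$$
\Bigl\|\frac{\nabla^km}{m}(\theta+\xi)-\frac{\nabla^k\pi}{\pi}(\theta)\Bigr\|
\le\rho(\xi)s^{-(k+1)/2}.
$$
Together with $\|\nabla\pi(\theta)\|/\pi(\theta)\le2\alpha s^{-1/2}$, this
proves (\ref{eq:T}). Taking the expectation over $\xi$ and integrating over
$t$ completes the proof. \qed

\end{document}
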